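\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\TDS}{\textsf{TDS}\xspace}
\newcommand{\CGTDS}{\textsf{CGTDS}\xspace}
\newcommand{\CGTDSF}{\textsf{CGTDS}$^F$\xspace}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Paragraph}[1]{\subsection*{#1}}

\title{A Short Solution to the Finite and Eventually-Periodic\\ Target Discounted-Sum Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{target discounted-sum} problem asks whether a rational $t$ can be written as $\sum_i w(i)\lambda^i$, for a given rational $0<\lambda<1$ and a sequence $w$ over a given finite set of rational weights. Boker, Henzinger, and Otop proved that it is in PSPACE for finite and for eventually-periodic sequences, even under a regular or $\omega$-regular constraint, and they bounded the size of a smallest solution.

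We give a simpler proof of their theorem. Its arithmetic consists of summing a geometric series and applying Euclid's lemma once, which shows that deleting the first letter of such a sequence keeps an integer value an integer. The proof treats finite and eventually-periodic sequences together, and it gives sharper bounds.
\end{abstract}

\section{Introduction}

Discounted sums are a standard way to evaluate the runs of automata, games, and Markov decision processes. Optimizing such a sum is well understood. Much less is known about making it equal to a prescribed number, which is the subject of the following problem of Boker, Henzinger, and Otop~\cite{BHO}, who attribute its two-weight form, \TDS, to Raskin.

\begin{definition}[\CGTDS, \CGTDSF]
An instance of the \emph{constrained generalized target discounted-sum problem} consists of a rational \emph{discount factor} $0<\lambda<1$, a rational \emph{target} $t$, rational \emph{weights} $a_1<\dots<a_k$, and an expression $e$ over the weights, called the \emph{constraint}. A \emph{solution} is a word $w$ in the language of $e$ with $\sum_{0\le i<|w|}w(i)\lambda^i=t$. The problem of deciding whether a solution exists is denoted by \CGTDSF when $e$ is regular, and by \CGTDS when $e$ is $\omega$-regular.
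\end{definition}

The decidability of \CGTDS is open. The main result of~\cite{BHO} is that \CGTDSF is in PSPACE, that so is the restriction of \CGTDS to eventually-periodic solutions, and that both have witnesses of pseudo-polynomial size~\cite[Theorems 23 and 25]{BHO}. This is the result that we reprove (Theorem~\ref{thm:Main}).

The original proof reduces finite words to infinite ones, shifts the weights into a normal form, and explores the expansions of the target in base $1/\lambda$ while tracking normalized remainders, called gaps. It relates eventual periodicity to having finitely many gaps. It then takes a gap that fails a divisibility test, selects a prime that witnesses the failure, and shows by induction that the exponent of this prime grows in all later denominators~\cite[Theorems 6 and 18, Lemmas 12, 13, and 22]{BHO}. Boker's recent treatment of finite words with target $0$ is more direct, but it also follows the valuation of a prime along all continuations of a bad gap~\cite[Lemma~3]{Bok26}.

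Our proof never examines a failing exploration. Let $\lambda=p/q$ in lowest terms, and scale the weights and the target to integers. The value of a finite or eventually-periodic word has a denominator coprime to $p$, as one reads off the geometric series. Multiplying by $\lambda$ cannot cancel such a denominator. Hence, if the word has an integer value, then it still has one after its first letter is deleted (Lemma~\ref{lem:Shift}). A solution is thus a walk on a bounded set of integers, and what remains is a graph search. The reduction to infinite words, the shifted normal form, the characterization of periodicity by gaps, and the analysis of prime exponents are all avoided.

The graph that we search is not new. Up to scaling and the removal of useless states, it is the product of the gap automaton of~\cite{BHO} with the constraint, and we search it as is done there. Reading its states as values of suffixes follows Bansal, Chaudhuri, and Vardi~\cite{BCV22} and Bertrand, Ghorpade, Rajasekaran, Rubin, and Vardi~\cite{BGRRV26}. The divisibility step is the classical one behind the rational root test; for finite words, iterating it gives Gauss's lemma for the factor $qx-p$. Similar integer recurrences underlie rational base numeration~\cite{AFS08}, and automata for the finite representations of zero are known for a wide class of algebraic bases~\cite{ATZ,Mer}. Our contribution is the short proof that the graph misses no finite or eventually-periodic solution.

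The same argument covers discount factors of the form $1/q$ and the exact-value problem of functional automata (Corollaries~\ref{cor:Integral} and~\ref{cor:Exact}). It also yields the safety automaton of Bertrand et al.\ for the solutions with finitely many suffix values, with a smaller bound on the number of states (Corollary~\ref{cor:Safety}). We compare only with the statement of that result, as we have not examined the proof of its finiteness lemma. As for lower bounds, Tang, Zhang, and Xia show that \CGTDSF is PSPACE-hard already for $\lambda=1/3$ and no constraint~\cite[Corollary~9]{TZX26}.

\section{Problem Values and Constraints}\label{sec:Problem}

We fix the notation for values and the form in which constraints are given. Numbers are written in binary, and $\lambda=p/q$ with $0<p<q$ coprime.

\Paragraph{Values}
The \emph{value} of a finite or infinite word $w$ is $[w]=\sum_{0\le i<|w|}w(i)\lambda^i$. The empty word has value $0$, and for every letter $a$,
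\[
[aw]=a+\lambda[w].
\]
A word is \emph{eventually periodic} if it equals $uv^\omega$ for finite words $u$ and $v$, with $v$ nonempty.

\Paragraph{Constraints}
A \emph{constraint of size $n$} is a nondeterministic automaton with an initial state $s_0$, which no transition enters, and $n$ further states. A finite run is accepting if it ends in a \emph{final} state. An infinite run is accepting if it takes \emph{marked} transitions infinitely often.

The usual formalisms take this form in polynomial time. For a finite or B\"uchi automaton with $n$ states, add a fresh copy of the initial state, and in the B\"uchi case mark the transitions that enter accepting states. For a regular expression $e$, take the position automaton~\cite{Glu61}, whose further states are the occurrences of letters in $e$; thus $n\le|e|$. For an $\omega$-regular expression $e=\sum_i e_if_i^\omega$, take the position automaton of $\sum_i e_if_i^*$, and mark the transitions that restart some $f_i$, namely those from a last position of $f_i$ to a first one. Here $n<|e|$, since the symbol $\omega$ counts towards the length, as it does in~\cite{BHO}. An unconstrained instance has $n=1$.

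\section{Finite and Eventually-Periodic \TDS\ -- Proof and Bounds}\label{sec:Main}

We first prove the arithmetic lemma, then the theorem, and finally compare the resulting bounds with the original ones.

\Paragraph{Deleting a letter}
The following lemma is the only place where the shape of a solution matters.

\begin{lemma}\label{lem:Shift}
Consider an integer $a$ and a finite or eventually-periodic word $w$ of integers. If $[aw]$ is an integer, then $[w]$ is an integer multiple of $q$.
\end{lemma}
\begin{proof}
We can write $[w]=r/s$ with integers $r$ and $s$, where $s$ is coprime to $p$. For a finite $w$, take $s=q^{|w|}$. For $w=uv^\omega$, whose value is $[u]+\lambda^{|u|}[v]/(1-\lambda^{|v|})$, take $s=q^{|u|}(q^{|v|}-p^{|v|})$, which is congruent modulo $p$ to a power of $q$.

Now $[aw]-a=\frac{pr}{qs}$ is an integer, and $qs$ is coprime to $p$. Hence $qs$ divides $r$, that is, $[w]/q$ is an integer.
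\end{proof}

\Paragraph{The decision procedure}
By the lemma, the values of the suffixes of a solution can be stored in the states of a finite automaton.

\begin{theorem}\label{thm:Main}
Consider an instance with a discount factor $p/q$, a target $t$, weights $a_1<\dots<a_k$, and a constraint $\B$ of size $n$. Let $D$ be a common denominator of the target and the weights, and let
\[
\Delta=\max(a_k,0)-\min(a_1,0),\qquad N=\Big\lfloor\frac{D\Delta}{q-p}\Big\rfloor+1 .
\]
\begin{enumerate}
\item For \CGTDSF, the existence of a solution is decidable in PSPACE. If there is a solution, then there is one of length at most $nN$.
\item For \CGTDS, the existence of an eventually-periodic solution is decidable in PSPACE. If there is such a solution, then there is one of the form $uv^\omega$ with $|u|+|v|\le nN+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Multiply the target and the weights by $D$, so that they become integers. The values of all words then lie in the interval from $\frac{\min(a_1,0)}{1-\lambda}$ to $\frac{\max(a_k,0)}{1-\lambda}$, taken with the scaled weights, whose length is $q\cdot\frac{D\Delta}{q-p}$. Let $X$ be the set of integer multiples of $q$ in this closed interval, so $|X|\le N$.

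Let $\C$ be the automaton whose states are the initial state $(s_0,t)$ and the at most $nN$ pairs $(s,x)$, where $s\ne s_0$ is a state of $\B$ and $x\in X$. It has a transition
\[
(s,x)\xrightarrow{a}(s',y)\qquad\text{whenever}\qquad s\xrightarrow{a}s'\text{ in }\B\quad\text{and}\quad x=a+\lambda y .
\]
Transitions inherit their marks from $\B$, and $(s,x)$ is final if $s$ is final and $x=0$.

\emph{Every word accepted by $\C$ is a solution.} An accepting run $(s_0,x_0),(s_1,x_1),\dots$ on $w$ projects to an accepting run of $\B$, and it satisfies $t=\sum_{i<j}w(i)\lambda^i+\lambda^jx_j$ at every position $j$. The last term is $0$ at the end of a finite run. Along an infinite run it tends to $0$, as $X$ is finite. So $[w]=t$.

\emph{Every finite or eventually-periodic solution is accepted by $\C$.} Take an accepting run of $\B$ on the solution, and pair each state with the value of the suffix that is still unread. The first value is the integer $t$, so by Lemma~\ref{lem:Shift}, applied letter by letter, all later values are in $X$. This is an accepting run of $\C$.

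It remains to search $\C$. In the finite case, a shortest accepting run repeats no state, so it reads at most $nN$ letters. In the infinite case, if $\C$ accepts a word, then some reachable marked transition lies on a simple cycle. A shortest path to this cycle, followed by the cycle forever, accepts a word $uv^\omega$, where $|u|+|v|$ is the number of states visited and so is at most $nN+1$.

Thus a solution of the required kind exists iff $\C$ has such a path, or such a path and cycle. The states of $\C$ have polynomially many bits (take the least $D$), and its transitions can be checked in polynomial time. We can therefore guess the path and the cycle one transition at a time, storing only the current state and the state that opens the cycle. Since NPSPACE${}={}$PSPACE~\cite{Sav70}, the theorem follows.
\end{proof}

\begin{example}
Take $\lambda=\frac23$, weights $0,1,2$, and $t=\frac{12}{5}$, as in an example of~\cite{BHO}, but with no constraint. Scaling gives the weights $0,5,10$, the target $12$, and $X=\{0,3,\dots,30\}$. Omitting the state of $\B$, the reachable transitions are
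\[
12\xrightarrow{0}18,\qquad 12\xrightarrow{10}3,\qquad 18\xrightarrow{0}27,\qquad 18\xrightarrow{10}12 .
\]
Hence, over the original weights, $(0\,2)^\omega$ is the only eventually-periodic solution.
\end{example}

\Paragraph{The original bounds}
The bounds of~\cite[Theorems 23 and 25]{BHO} follow by substitution. As printed there, each of them needs an exception for a degenerate case, which we make explicit.

\begin{corollary}\label{cor:Bounds}
Consider an instance with a target $t=c/d$, constrained by an expression $e$.
\begin{enumerate}
\item Let $m$ be a common denominator of the weights, and let $M=\max(|a_1|,|a_k|)$. If $M>0$, a solvable \CGTDSF instance has a solution of length at most $4d(q-p)(|e|+2)M\frac{\lambda m}{1-\lambda}$. If $M=0$, it has one of length at most $|e|$.
\item Let the weights be natural numbers, and let $K=d\frac{\lambda a_k}{1-\lambda}$. A \CGTDS instance with an eventually-periodic solution has a solution $uv^\omega$ with $|u|+|v|\le\max(2,\,2|e|K)$.
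\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, take $D=dm$. If $M=0$ then $N=1$. Otherwise $mM\ge1$, so $nN\le|e|(2dmM+1)\le3|e|dmM$, while the stated bound equals $4p(|e|+2)dmM$.

For the second item, take $D=d$, so that $N=\lfloor K/p\rfloor+1$. If $K\ge1$, then $nN+1\le|e|N\le2|e|K$. If $K<1$, then $X=\{0\}$, so every word accepted by $\C$ has the form $a0^\omega$.
\end{proof}

Neither exception can be dropped. With the single weight $0$, the target $0$, and $e=0$, the only solution has length $1$, whereas the formula for $M>0$ would give $0$. With $\lambda=\frac1{100}$, weights $0$ and $1$, the target $1$, and $e=1\,0^\omega$, the only solution needs $|u|+|v|\ge2$, whereas $2|e|K<1$.

\section{Results on Related Problems}\label{sec:Related}

We derive three further known results from the same argument.

\Paragraph{Integral bases}
When $p=1$, no assumption on the solution is needed, which gives~\cite[Theorem~24]{BHO}.

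\begin{corollary}\label{cor:Integral}
\CGTDS is in PSPACE for discount factors of the form $1/q$.
\end{corollary}
\begin{proof}
Here $[w]=q([aw]-a)$, so Lemma~\ref{lem:Shift} holds for every word over the scaled weights, and $\C$ accepts all solutions. A solvable instance thus has an eventually-periodic solution, and Theorem~\ref{thm:Main} applies.
\end{proof}

\Paragraph{Discounted-sum automata}
A \emph{discounted-sum automaton} is a nondeterministic finite automaton with a discount factor and rational weights on its transitions. The value of a run is that of its sequence of weights. The automaton is \emph{functional} if the accepting runs on each word agree in value, and this common value is then the value of the word. The following is~\cite[Theorem~26]{BHO}.

\begin{corollary}\label{cor:Exact}
Whether a functional discounted-sum automaton gives some finite word a given rational value $t$ is decidable in PSPACE.
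\end{corollary}
\begin{proof}
Such a word exists iff some accepting run has value $t$. Relabel every transition by its weight, and use the resulting automaton as the constraint in Theorem~\ref{thm:Main}.
\end{proof}

\Paragraph{Finitely many suffix values}
Consider an unconstrained instance with a target $c/d$ and integer weights of absolute value at most $M$. Bertrand et al.~\cite[Section~3]{BGRRV26} show that the infinite solutions whose suffixes take finitely many values are recognized by a deterministic safety automaton with $O(dq^2M)$ states. The factor $q^2$ can be removed.

\begin{corollary}\label{cor:Safety}
These solutions are recognized by a deterministic safety automaton with at most $\frac{2dM}{q-p}+3$ states.
\end{corollary}
\begin{proof}
Build $\C$ with $D=d$ and $n=1$. It is deterministic, since $x$ and $a$ determine $y$, and all of its transitions are marked. With a rejecting sink, it has at most $N+2$ states. Along an infinite run, the argument that gave $[w]=t$ applies from every position, so each suffix value is $t$ or lies in $X$.

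Conversely, a word $w$ with finitely many suffix values can be written as $uvw'$, with $v$ nonempty and $[vw']=[w']$. Then $[w']=[v]/(1-\lambda^{|v|})$, so $[w]=[uv^\omega]$. Lemma~\ref{lem:Shift} therefore holds for $w$, and likewise for its suffixes. If $w$ is a solution, it is accepted as in the proof of Theorem~\ref{thm:Main}.
\end{proof}

\section{Conclusions}

The finite and eventually-periodic target discounted-sum problems are decidable for one reason: over integer weights, the values of these words have denominators coprime to the numerator of the discount factor. Arbitrary infinite words lack this property. In the example of Section~\ref{sec:Main}, the intervals $a+\frac23[0,30]$, for $a\in\{0,5,10\}$, cover $[0,30]$, so every number in $[0,30]$ is the value of an infinite word. In particular, the target $12$ has a solution that starts with $5$ and continues with a suffix of value $\frac{21}{2}$. Our argument says nothing about such solutions, and the unrestricted infinite problem remains open.

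\end{document}
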